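\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\LARGE\bf Covariant Chiral Schwinger Models\\[1ex]
and their Soldering in Any Dimension}\\[4ex]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
\noindent
We construct bosonised chiral Schwinger models in four dimensions which are
local and Lorentz invariant. They are solved exactly and obey the
Jackiw--Rajaraman mass formula. At the point where each is massless, two models
of opposite chirality solder into the four dimensional Schwinger model. Besides
the three form, the construction uses one vector field, which may be auxiliary.
We prove that this field content is minimal. The models extend to forms of any
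rank in any dimension, where we give a necessary and sufficient condition for a
collection of Schwinger models to have a covariant chiral decomposition.
\end{abstract}

\newpage

Two dimensional electrodynamics offers two exactly soluble ways of making a
photon massive. In the Schwinger model \cite{S} the mass is compatible with
gauge invariance. In the chiral model of Jackiw and Rajaraman \cite{JR} gauge
invariance is lost to an anomaly, yet the theory is relativistic and unitary,
with a mass that depends on a regularisation parameter. Stone's soldering
\cite{MS} relates the two: a pair of massless chiral models fuses into the
massive vector model \cite{ABW}. The vector model has a four dimensional
counterpart, due to Aurilia, Takahashi and Townsend \cite{ATT}, in which a three
form takes the place of the photon, and which describes the $U(1)$ sector of
$QCD$ at large $N$. Banerjee and Wotzasek \cite{BW} asked for the corresponding
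chiral models. They proposed actions in Fourier space, soldered them into the
model of \cite{ATT}, and indicated an extension to all even dimensions. A
parallel construction in three dimensions was given in \cite{IW}. These chiral
actions are nonlocal and, as will be seen, are not invariant even under
rotations. Subsequent work generalised the soldering procedure in two and three
dimensions \cite{DDA}, and developed the higher dimensional vector model
\cite{DJP,DH,GRWZ}. To our knowledge it has remained open whether that model has
relativistic chiral constituents, and whether the Jackiw--Rajaraman mechanism
operates in them.

Here we answer both questions. With the three form as the only gauge field,
relativistic chiral constituents do not exist, even if nonlocality is allowed.
They do exist, and are local, once a vector field is added. Their spectrum
follows the two dimensional mass formula, and their soldering gives exactly the
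model of \cite{ATT} when the vector is auxiliary. We then extend the construction
to all ranks and dimensions and determine which collections of Schwinger models
can be decomposed covariantly; the answer is (\ref{criterion}) below. Finally,
the chiral models are identified within the effective lagrangian of large $N$
$QCD$, a connection anticipated in \cite{BW}. The anomaly that we use is the known
mixed anomaly between the shift and winding symmetries of a scalar. It is
normally studied with background fields \cite{GKSW}, and its kinship with the two
dimensional axial anomaly was stressed in \cite{DHM}. In the present work both
gauge fields are dynamical.

It helps to recall first what has to be reproduced. In two dimensions the gauged
chiral bosons are described by \cite{H},
\be
\cL_\pm=\mp\dot\phi_\pm\phi_\pm'-\phi_\pm'^{\,2}\mp2e\,\phi_\pm'(A_0\pm A_1)
-\frac{e^2}{2}(A_0\pm A_1)^2+\frac{a\,e^2}{2}A_\mu A^\mu .
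\label{two}
\ee
When the Maxwell term is included, either model has for $a>1$ a massless mode
and a mode with
\be
m^2=\frac{e^2a^2}{a-1},
\label{JRmass}
\ee
while for $a=1$ only massless excitations remain \cite{JR,H}. In terms of
\be
\theta=\phi_+-\phi_-,\qquad \chi=\phi_++\phi_-,
\label{collective}
\ee
one has, up to a total derivative,
\be
\cL_++\cL_-=\frac12(\partial\theta)^2+2e(\dot\theta A_1-\theta'A_0)
+(a-1)e^2A^2-\frac12(\chi'+\dot\theta+2eA_1)^2 .
\ee
Elimination of $\chi$ removes the last term and gives the soldered lagrangian of
\cite{ABW}. At $a=1$ this is the Schwinger model, with mass $2e$.

Three properties of this decomposition will serve as our definition of a
{\it covariant chiral decomposition}. They refer to the matter theory, with the
gauge fields regarded as external.
\begin{enumerate}
\item[(i)] The two halves are local, unitary and Poincar\'e invariant, and the
two point functions of their currents add up to those of the full theory.
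\item[(ii)] The massless modes are divided between the halves, none being shared.
\item[(iii)] Every gauge field, and every nonzero real combination of gauge
fields of the same rank, couples to both halves.
\end{enumerate}
The additivity in (i) says that the effective actions add up to contact terms. It
is the bosonic form of the chiral factorisation of the fermion determinant.
Property (iii) makes the mass an interference effect, since a field coupled to
one half only would owe its mass to that half alone. The Poincar\'e group is
always the connected one.

Let us turn to four dimensions, with signature $(+,-,-,-)$. We represent the
three form $C$ by its dual vector $V={*C}$. Its gauge transformations are
$\delta V^\mu\propto\partial_\nu\Lambda^{\mu\nu}$, with $\Lambda$ antisymmetric,
and its field strength is $G=\partial\cdot V$. The model of \cite{ATT} is
\be
\cL_{ATT}=\frac12(\partial\theta)^2-2g\,V\cdot\partial\theta+\frac12G^2 .
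\label{ATT}
\ee
The equation for $V$ gives $G=-2g\theta$ up to a constant, so that $\theta$ has
mass $2g$.

We first show that (\ref{ATT}) cannot be decomposed as it stands. Let
$J_\mu=\partial_\mu\theta$ be the current of the free massless field, and let
$\psi_f=J(f)|0\rangle$ for a test function $f$. These vectors are dense in the
one particle space $\cH$, and the two point function is
$w(f,f')=(\psi_f,\psi_{f'})$. Suppose that $w=w_++w_-$, where $w_\pm$ are
positive and Poincar\'e invariant. Locality is not assumed. A standard argument
from representation theory now applies. Since $0\le w_+(f,f)\le\|\psi_f\|^2$, the
Schwarz inequality gives $|w_+(f,f')|\le\|\psi_f\|\,\|\psi_{f'}\|$. Hence there is
a unique operator $R$ on $\cH$ such that
\be
w_+(f,f')=(\psi_f,R\,\psi_{f'}),\qquad
w_-(f,f')=(\psi_f,(1-R)\psi_{f'}),\qquad 0\le R\le1 .
\label{R}
\ee
Its uniqueness and the invariance of $w_+$ imply that $R$ commutes with the
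Poincar\'e group. There is a single state for each momentum, so translation
invariance makes $R$ the multiplication by a function $t({\bf k})$. Lorentz
invariance makes $t$ constant on each orbit in the forward light cone.

In two dimensions the cone consists of two rays, and $t$ can be one on the first
and zero on the second. This is the decomposition (\ref{two}). In any higher
dimension the cone is a single orbit, and therefore
\be
w_+=t\,w,\qquad w_-=(1-t)\,w,\qquad t={\rm constant}.
\label{nogo}
\ee
Apart from contact terms, the quadratic effective action of each half is then
that of (\ref{ATT}) with a rescaled coupling. Neither half is anomalous, and each
one, unless it is empty, generates a mass by itself.

The models of \cite{BW} escape this conclusion by giving up the symmetry. They
expand a real field in pairs of real functions labelled by ${\bf k}$. Since
${\bf k}$ and $-{\bf k}$ label the same pair, one of the two labels has to be
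selected. The two chiralities are the waves with momenta in the selected set and
in its negative. Thus $t$ takes the values $0$ and $1$, with
$t({\bf k})+t(-{\bf k})=1$. No function of $|{\bf k}|$ has this property, so
rotation invariance is lost.

The obstruction also suggests a remedy. The anomalous term in the two
dimensional effective action is proportional to
$(\partial\cdot A)\,\Box^{-1}\epsilon^{\mu\nu}\partial_\mu A_\nu$. It pairs a gauge
dependent scalar with a gauge invariant one. A three form supplies only the
second of these, namely $G$. We supply the first by introducing a vector $A_\mu$.
In four dimensions the Hodge operator exchanges one forms and three forms, and
its square on them is $+1$. The inhomogeneous form $eA+gC$ therefore has real
chiral parts,
\be
(1\pm*)(eA+gC)=\cA_\pm\pm{*\cA_\pm},\qquad \cA_\pm=eA\pm gV .
\ee
Likewise the free equation for a scalar $\phi$ says that the self dual or anti
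self dual form $d\phi\pm{*d\phi}$ is closed. In this sense a scalar together with
its dual two form is a chiral boson, as in the doubled formalism of \cite{CJLP}.

We now define the chiral Schwinger models by coupling a scalar to just one of
$\cA_\pm$. Their lagrangians are $\cL_\pm+\cL_g$, where
\begin{align}
\cL_\pm&=(\partial\phi_\pm)^2-2\,\partial\phi_\pm\cdot\cA_\pm
+\frac12\cA_\pm^2+\frac a2\,\cA_+\cdot\cA_- ,
\label{chiral}\\
\cL_g&=\frac12G^2-\frac\kappa4F_{\mu\nu}F^{\mu\nu},\qquad F=dA,\quad\kappa\ge0 .
\label{gauge}
\end{align}
Here $e,g>0$, and the vector is auxiliary if $\kappa=0$. Both models are local and
manifestly Lorentz invariant. They are exchanged by parity, $V$ being an axial
vector. It costs nothing to admit all three quadratic counterterms without
derivatives, so we shall work with
\be
\cL_\pm=(\partial\phi_\pm-eA)^2\mp2g\,V\cdot(\partial\phi_\pm-\xi eA)
+\alpha\,e^2A^2-\beta\,g^2V^2 .
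\label{general}
\ee
This reduces to (\ref{chiral}) for
\be
\xi=\frac12,\qquad\alpha=\beta=\frac{a-1}2 .
\label{symmetric}
\ee

Under the gauge transformations
\be
\delta\phi_\pm=\lambda,\qquad e\,\delta A_\mu=\partial_\mu\lambda,\qquad
g\,\delta V^\mu=W^\mu\equiv\partial_\nu\Lambda^{\mu\nu},
\label{transf}
\ee
the variation of (\ref{general}) is, up to a total derivative,
\be
\delta\cL_\pm=\mp2(1-\xi)\,gV\cdot\partial\lambda\pm2\xi\,eA\cdot W
+2\alpha\,eA\cdot\partial\lambda-2\beta\,gV\cdot W .
\label{anomaly}
\ee
No value of $\xi$ removes both of the first two terms. Other local counterterms
in $A$ and $V$ cannot help, since their variations contain more derivatives or
more fields. Each model is therefore anomalous, and the two anomalies are
opposite. The choice $\xi=1/2$ shares the anomaly equally between the two gauge
symmetries.

In spite of the anomaly the models can be solved by local changes of variables.
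It suffices to treat the upper sign, the other following from $V\to-V$. Take
first $\alpha,\beta>0$. Introduce an auxiliary scalar $s$ by the replacement
\be
\frac12G^2\;\longrightarrow\;2g\,V\cdot\partial s-2g^2s^2 ,
\label{aux}
\ee
which is undone by the equation $s=-G/2g$. The field $V$ now occurs
algebraically, and its equation is
$\beta gV=\partial s-\partial\phi+\xi eA$. Eliminating it, we find
\be
\cL=(\partial\phi-eA)^2+\alpha e^2A^2
+\frac1\beta(\partial s-\partial\phi+\xi eA)^2-2g^2s^2
-\frac\kappa4F_{\mu\nu}F^{\mu\nu}.
\label{squares}
\ee
Define
\be
M_0=1+\beta+\frac{(1-\xi)^2}{\alpha},\qquad
M_1=1+\alpha+\frac{\xi^2}{\beta},\qquad
Z=\frac{\alpha M_0}{\beta M_1}.
\ee
Completing the square first in $x$ and then in $u$ gives the identity
\begin{align}
&(u-x)^2+\alpha x^2+\frac1\beta(v-u+\xi x)^2\nonumber\\
&\qquad=M_1\Big(x-\frac{(\beta+\xi)u-\xi v}{\beta M_1}\Big)^2
+Z\Big(u-\frac{1+\alpha-\xi}{\alpha M_0}\,v\Big)^2+\frac{v^2}{M_0}.
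\label{identity}
\end{align}
We apply it with $x=eA$, $u=\partial\phi$, $v=\partial s$, and introduce the fields
\be
B_\mu=A_\mu-\frac{\partial_\mu[(\beta+\xi)\phi-\xi s]}{e\,\beta M_1},\qquad
h=\phi-\frac{1+\alpha-\xi}{\alpha M_0}\,s .
\ee
Since $dB=dA=F$, the lagrangian becomes
\be
\cL=Z(\partial h)^2+\Big[\frac1{M_0}(\partial s)^2-2g^2s^2\Big]
+\Big[-\frac\kappa4F_{\mu\nu}F^{\mu\nu}+M_1e^2B^2\Big].
\label{diagonal}
\ee
The fields that were eliminated are Gaussian and algebraic, and the redefinition
is triangular with unit Jacobian. The equivalence therefore holds in the
functional integral as well.

Thus each chiral model is a unitary theory of a massless scalar, a massive scalar
and a Proca field, with
\be
m_0^2=2g^2M_0,\qquad m_1^2=\frac{2e^2}{\kappa}M_1 .
\label{masses}
\ee
For $\kappa=0$ the field $B$ vanishes and only the scalars remain. The signs
assumed for $\alpha$ and $\beta$ are also necessary when $\kappa>0$ and
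$\alpha\beta M_0M_1\ne0$. Indeed, (\ref{diagonal}) is free of ghosts and tachyons
only if $Z$, $M_0$ and $M_1$ are positive. The quadratic form (\ref{identity}) is
then positive definite, and its left side shows that $\alpha,\beta>0$. For the
models (\ref{chiral}) we have $Z=1$ and $M_0=M_1=a^2/[2(a-1)]$, so that
\be
m_0^2=\frac{g^2a^2}{a-1},\qquad m_1^2=\frac{e^2}{\kappa}\,\frac{a^2}{a-1},
\qquad a>1 .
\label{JR4}
\ee
The formula (\ref{JRmass}), its range of validity and the accompanying massless
mode are all recovered in four dimensions.

The point $a=1$ requires a separate treatment. Let $\alpha=\beta=0$ and
$\xi\ne0,1$. The equations for $V$, $A$ and $\phi$ are
\begin{align}
\partial_\mu G+2g(\partial_\mu\phi-\xi eA_\mu)&=0,\label{e1}\\
\kappa\,\partial^\nu F_{\nu\mu}-2e(\partial_\mu\phi-eA_\mu)+2\xi eg\,V_\mu&=0,
\label{e2}\\
\partial\cdot(\partial\phi-eA)-gG&=0.\label{e3}
\end{align}
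The curl of (\ref{e1}) gives $\xi F=0$. The divergence of (\ref{e2}), combined
with (\ref{e3}), gives $(1-\xi)G=0$. Both field strengths vanish, and the system
is equivalent to
\be
eA=\frac1\xi\,\partial\phi,\qquad gV=\frac{\xi-1}{\xi^2}\,\partial\phi,\qquad
\Box\phi=0 .
\label{massless}
\ee
The terms $V\cdot\partial\phi$ and $V\cdot A$ are wedge products with $C$ and do
not contribute to the stress tensor. The energy density is thus
$(1-\xi)^2\xi^{-2}[\dot\phi^2+(\nabla\phi)^2]$, which is positive. At $a=1$, then,
each chiral model contains one massless scalar and nothing else, for every
$\kappa$.

We are ready to solder. Take two models (\ref{general}) of opposite chirality,
with independent parameters $\xi_\pm$ and $\alpha_\pm,\beta_\pm\ge0$, coupled to the
same gauge fields. The soldering transformation is the common shift
$\delta\phi_+=\delta\phi_-=\lambda$ of (\ref{transf}). In the variables
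(\ref{collective}),
\begin{align}
\cL_++\cL_-={}&\frac12(\partial\theta)^2-2g\,V\cdot\partial\theta
+\frac12(\partial\chi-2eA)^2+2(\xi_+-\xi_-)\,eg\,A\cdot V\nonumber\\
&+(\alpha_++\alpha_-)e^2A^2-(\beta_++\beta_-)g^2V^2 .
\label{sum}
\end{align}
A similar separation of the sum of two chiral models was noticed in two
dimensions in \cite{DDA}. The first three terms give an action invariant under
(\ref{transf}), and the remaining ones are invariant only if they vanish. Gauge
invariance thus holds precisely when
\be
\alpha_\pm=\beta_\pm=0,\qquad\xi_+=\xi_- .
\ee
For the models (\ref{chiral}) this means that both have $a=1$. Writing
$B=A-\partial\chi/2e$, we obtain
\be
\cL_++\cL_-+\cL_g=\cL_{ATT}
+\Big[-\frac\kappa4F_{\mu\nu}F^{\mu\nu}+2e^2B^2\Big].
\label{soldered}
\ee
For $\kappa=0$ the vector is a soldering field in Stone's sense, that is, a
nondynamical field which gauges the common shift. Its equation is $B=0$, the field
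$\chi$ disappears, and what is left is exactly (\ref{ATT}). For $\kappa>0$ the same
model is accompanied by a decoupled vector of mass $2e/\sqrt\kappa$. In both cases
two theories with purely massless spectra have fused into a gauge invariant
theory with a mass gap. Locality and Lorentz invariance were manifest at every
step.

The construction extends to $D$ dimensions, even or odd, and to any rank
$0\le p\le D-2$. For two $r$-forms let
\be
X\cdot Y=\frac{(-1)^{r+1}}{r!}X_{\mu_1\dots\mu_r}Y^{\mu_1\dots\mu_r},\qquad
\int dX\cdot Y=\int X\cdot d^\dagger Y ,
\ee
where the second relation defines $d^\dagger$. Then $({*X})^2=-X^2$. We keep the
lagrangians (\ref{general}), with $\phi_\pm$ now $p$-forms, and $A$ and $V={*C}$
forms of rank $p+1$. Equations (\ref{gauge}) and (\ref{aux}) become
\be
\cL_g=\frac\kappa2(dA)^2-\frac12(d^\dagger V)^2,\qquad
-\frac12(d^\dagger V)^2\;\longrightarrow\;2g\,V\cdot ds+2g^2\,s\cdot s ,
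\ee
with $s$ a $p$-form. The steps from (\ref{squares}) to (\ref{soldered}) used only
algebra, integration by parts and $d^2=d^{\dagger2}=0$. They can therefore be
repeated with $\partial$ replaced by $d$, also on a curved background. For
$\alpha,\beta>0$ a chiral model consists of a massless $p$-form, a $p$-form of mass
$m_0$ and a $(p+1)$-form of mass $m_1$, with the masses (\ref{masses}). At $a=1$
only the massless $p$-form remains. The soldered lagrangian is the sum of
\be
S_p:\qquad\frac12(d\theta)^2-2g\,V\cdot d\theta-\frac12(d^\dagger V)^2
\label{Sp}
\ee
and $\frac12(d\chi-2eA)^2+\frac\kappa2(dA)^2$. We call $S_p$ the Schwinger model of
rank $p$.

The second piece is a Schwinger model too. Replace its first term by
$\frac12H^2-(H+2eA)\cdot{*d\tilde\theta}$, where the multiplier $\tilde\theta$ has
rank $D-2-p$ and enforces $H+2eA=d\chi$ locally. Eliminating $H$ instead gives
$\frac12(d\tilde\theta)^2-2eA\cdot{*d\tilde\theta}$, which is the matter part of
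$S_{D-2-p}$ with $A$ as its gauge form. Our chiral models thus solder into the
pair $S_p\oplus S_{D-2-p}$. In four dimensions $S_0$ is (\ref{ATT}), $S_1$ is the
$B\wedge F$ model \cite{CS}, and $S_2$ is dual to the Stueckelberg model.

We next show that this pairing is forced. Consider in Minkowski space a theory
made of $n_p$ copies of $S_p$, for $0\le p\le D-2$, with arbitrary nonzero
couplings. The Maxwell terms play no role, so that auxiliary gauge forms are
counted as well. {\it This theory has a covariant chiral decomposition if and only
if}
\be
n_p=n_{D-2-p}\ \ \mbox{\it for all } p,\qquad\mbox{\it and}\qquad
n_{D/2-1}\ \mbox{\it is even when } D\equiv0\ ({\rm mod}\ 4).
\label{criterion}
\ee
No lagrangian is assumed for the halves.

To prove necessity, let $L_r$ be the real vector space spanned by the free field
strengths $d\theta$ of rank $r$. Its elements are the currents to which the
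combinations of gauge forms of rank $D-r$ couple. Let $K_r=L_r\oplus{*L_{D-r}}$ be
the space of all field strengths and dual field strengths of rank $r$. Then
\be
\dim L_{p+1}=n_p,\qquad\dim K_{p+1}=n_p+n_{D-2-p},
\label{dims}
\ee
and $*$ maps $K_r$ isomorphically onto $K_{D-r}$. The argument leading to
(\ref{R}) applies unchanged and gives an operator $R$ on the one particle space
which commutes with the Poincar\'e group. The precise meaning of property (ii) is
that $R$ is a projector.

We use the following facts about massless representations \cite{Wig}. For $r<D/2$
a free field strength of rank $r$ creates from the vacuum an irreducible
representation, labelled by the $(r-1)$-forms of $SO(D-2)$. For $r=D/2$ it creates
two irreducible representations, one for each eigenvalue of $*$; when $D=2$ these
are the two rays. All the representations so obtained are inequivalent. By
Schur's lemma $R$ acts only on the labels of the fields. It is thus given by a
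complex linear map of the complexified spaces $K_r$, which preserves the rank and
commutes with $*$. Write this map as $R'+iR''$, with $R'$ and $R''$ real. If $I_+$
and $J_+$ are the parts of two field strengths $I$ and $J$ in the first half,
\be
\langle I_+(x)J_+(y)\rangle=\langle I(x)\,(R'J)(y)\rangle
+i\,\langle I(x)\,(R''J)(y)\rangle .
\ee
At spacelike separation all three correlators are real, because the fields are
hermitian and commute. The last one must therefore vanish there. Being the
boundary value of an analytic function, it then vanishes everywhere \cite{SW}.
The choice $I=R''J$ shows that $R''J$ annihilates the vacuum, whence $R''=0$.

So $R$ is a real projector on each $K_r$, commuting with $*$. Its image and kernel
give decompositions
\be
K_r=K_r^+\oplus K_r^-,\qquad {*K_r^\pm}=K_{D-r}^\pm .
\ee
Property (iii) states that $L_r\cap K_r^+=L_r\cap K_r^-=0$. Hence $L_r$ projects
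injectively into each of $K_r^\pm$. Applying this for $r=p+1$ and for $r=D-1-p$,
\be
n_p\le\dim K^\pm_{p+1},\qquad
n_{D-2-p}\le\dim K^\pm_{D-1-p}=\dim K^\pm_{p+1}.
\ee
Adding the inequalities for the two signs and using (\ref{dims}), we get
\be
2\max(n_p,n_{D-2-p})\le n_p+n_{D-2-p}.
\ee
It follows that $n_p=n_{D-2-p}=\dim K^\pm_{p+1}$. If $D$ is a multiple of four,
$*$ maps the real space $K^+_{D/2}$ to itself and squares to $-1$ on it. The
dimension of that space, which is $n_{D/2-1}$, must then be even. This proves the
necessity of (\ref{criterion}).

Conversely, suppose that (\ref{criterion}) holds. The models can then be arranged
in pairs $S_p\oplus S_{D-2-p}$, except possibly for one model of the middle rank
when $D\equiv2$ (mod 4). Each pair is decomposed by (\ref{chiral}), whatever its
two couplings, since $e$ and $g$ are independent. Properties (i) and (ii) hold
because $\phi_\pm=(\chi\pm\theta)/2$ are independent local free fields. Property
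(iii) holds because the currents $d\theta$ and ${*d\chi}$ have, in either half, the
linearly independent components $\pm d\phi_\pm$ and ${*d\phi_\pm}$. For an unpaired
model $*^2=1$, and the halves are the familiar chiral forms \cite{HT}, with
currents $\frac12(1\pm*)d\theta$. The proof is complete.

In particular, a single Schwinger model can be decomposed only if
$D\equiv2$ (mod 4) and $p=D/2-1$. For the scalar models considered in \cite{BW} this
leaves $D=2$ alone. In four dimensions the criterion requires $n_0=n_2$ and $n_1$
even. Every three form must be accompanied by a vector, so the field content of
(\ref{chiral}) is minimal. With this content the decomposition is also essentially
unique. The space $K_1$ is the plane spanned by $d\theta$ and $d\chi$, and $R$ is
the orthogonal projector on a line other than the two axes. If the halves
contribute equally to $\langle d\theta\,d\theta\rangle$, the line is a diagonal, and
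the currents are those of (\ref{general}).

It remains to make contact with $QCD$. We take as given the leading order large
$N$ effective lagrangian \cite{LN}. For one massless flavour, with meson field
$e^{i\eta}$ and external right and left handed vector fields $r_\mu$ and $l_\mu$, it
reads
\be
\cL_{QCD}=\frac{f_\pi^2}{4}(\partial\eta-r+l)^2-\eta\,q+\frac{q^2}{2\tau},
\qquad q=\partial\cdot\Omega .
\label{QCD}
\ee
Here $\tau$ is the topological susceptibility of the pure gauge theory, and
$\Omega^\mu$ is the Chern--Simons current, treated as an independent field as in
\cite{ATT}. Let us gauge one chirality only. Set either $r=e_0A$, $l=0$, or $r=0$,
$l=e_0A$, and add the Maxwell term for $A$. With the upper and lower signs for the
two cases, the substitutions
\be
\phi_\pm=\pm\frac{f_\pi}{2}\,\eta,\qquad V=-\frac{\Omega}{\sqrt\tau},\qquad
e=\frac{e_0f_\pi}{2},\qquad g=\frac{\sqrt\tau}{f_\pi}
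\ee
turn (\ref{QCD}), after an integration by parts, into $\cL_\pm+\cL_g$ with
$\alpha=\beta=\xi=0$. The chirality of our models is therefore that of the quark to
which $A$ couples.

By (\ref{anomaly}), $\beta=\xi=0$ is the regularisation that preserves the three
form gauge symmetry, which here is colour gauge invariance. The parameter $\alpha$
is the vector mass term that an anomalous gauge theory admits \cite{P}. In this
regularisation $V$ is a multiplier after the replacement (\ref{aux}), and sets
$s=\phi$ up to a constant. For $\alpha>0$, completing the square in $A$ gives
(\ref{diagonal}) without the field $h$, so that
\be
m_0^2=\frac{2\tau}{f_\pi^2}\Big(1+\frac1\alpha\Big).
\ee
The soldering of the two chiralities gives the flavour diagonal part of the two
flavour lagrangian. The mass in (\ref{soldered}) is then
$4g^2=4\tau/f_\pi^2$, the Witten--Veneziano value for two flavours \cite{WV}. This
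is an identification of leading order effective lagrangians. It omits the
Wess--Zumino term and loop corrections, and does not derive (\ref{QCD}) from the
quark theory.

To summarise, the relation between the chiral and the vector Schwinger models
holds in every dimension without loss of locality or Lorentz invariance. The
opposite anomalies, the mass formula, the massless point $a=1$ and the generation
of mass by soldering all carry over. What is particular to two dimensions, and to
the middle rank in $4k+2$ dimensions, is that a Schwinger model can be decomposed
on its own. Elsewhere it needs a partner of the dual rank, which can be made
auxiliary. All our fields have been noncompact. For compact fields on spaces of
nontrivial topology the sums over fluxes need not respect the change of variables
(\ref{collective}), and it would be interesting to find how (\ref{soldered}) is
modified in that case.

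\end{document}
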